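\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\title{Manifold Clustering without the Curse of Intrinsic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the manifold hypothesis, guarantees for nonparametric clustering depend on the intrinsic dimension $d$ of the data and not on the ambient dimension. They are still exponential in $d$, because they need several observations in every small ball. We show that this remaining curse of dimensionality can be removed. Let each cluster be an unknown $d$-dimensional submanifold of reach $\tau$ and geodesic diameter at most $R$ which has no gap, in the sense that it satisfies the log-Sobolev inequality of a sphere of radius $R$. Let the clusters be $\Delta$ apart in Wasserstein distance. Then, for large $d$, a sample of size $d^{O(1)}$ determines the partition exactly, with an exponent that depends only on $R/\tau$ and $R/\Delta$. The ambient dimension is arbitrary, the number of clusters is unknown, and the clusters may intersect. For clusters that are $R$-Lipschitz images of a sphere, we determine the sample complexity $n^*$ up to constants in the exponent: $\log n^*\asymp (R/\Delta)^2\log(d\Delta^2/R^2)$. Our procedure is not computationally efficient. For Lipschitz images of a Gaussian we prove that no procedure is, provided that local pseudorandom generators exist.
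\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Manifold clustering}
Nonparametric clustering looks for groups in the data without a model for their shape. The groups can be defined through the level sets of a density \cite{Hartigan,CDKL} or through the absence of gaps, as in Adaptive Weights Clustering (AWC) \cite{AWC}. In either case the sample size has to grow exponentially with the dimension. The usual remedy is to assume that the data lie near a $d$-dimensional submanifold of $\R^D$. Guarantees in which $d$ replaces $D$ are available for the cluster tree \cite{BNRSW}, for DBSCAN \cite{Jiang} and for spectral clustering of several manifolds \cite{ACL,GHL,ChenLi}. Besold and Spokoiny \cite{BS} obtained such guarantees for one step of AWC.

These results move the curse of dimensionality from $D$ to $d$. All of them rest on neighborhoods that are small compared with the reach $\tau$ of the manifold and that contain several observations. In \cite{BS} the radius is at most $\tau/\sqrt{720d}$. On a sphere of radius $\tau$, a ball of that radius has mass $d^{-\Omega(d)}$, and even a ball of radius $\tau$ has mass $e^{-\Omega(d)}$. Remark~3 of \cite{BS} points out the exponential dependence, and the analysis there keeps $d$ bounded. Estimates of the intrinsic dimension of image data, however, reach values around $40$ \cite{Pope}.

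It is natural to expect that an exponential sample size is unavoidable. There are lower bounds of this type for testing the manifold hypothesis \cite{NM} and for the cluster tree \cite{CDKL}, and the minimax rates for estimating a distribution on a manifold have exponents of order $1/d$ \cite{Divol}. We prove that the expectation is wrong for clusters without gaps. Polynomially many observations suffice, although no two of them need to be neighbors.

\subsection{Submanifolds with positive reach and without gaps}
Throughout, $C$ and $c$ denote positive universal constants that may change from line to line. We write $\|\cdot\|$ for the Euclidean and the operator norm, $\|\cdot\|_F$ for the Frobenius norm, $W_1$ and $W_2$ for the Wasserstein distances, and $P\phi=\int\phi\,dP$.

Let $\M\subset\R^D$ be a smooth, compact, connected $d$-dimensional submanifold without boundary. Its \emph{reach} is the largest $\tau$ such that all points at distance less than $\tau$ from $\M$ have a unique nearest point in $\M$. Let $T_x$ be the tangent space at $x$ and $\Pi_x$ the orthogonal projection onto it. By \cite[Theorem 4.18]{Federer}, the reach is at least $\tau$ if and only if
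\begin{equation}\label{eq:federer}
\dist(y-x,T_x)\le \frac{\|y-x\|^2}{2\tau}\qquad\text{for all }x,y\in\M .
\end{equation}
In this case the second fundamental form has norm at most $1/\tau$. Its trace $H$ is a normal field with $\|H\|\le d/\tau$, and the sectional curvatures are at least $-2/\tau^2$. Moreover, for $v\in T_x$ and $r\le\tau/2$,
\begin{equation}\label{eq:reachfacts}
\dist(x+v,\M)\le\frac{\|v\|^2}{2\tau},\qquad
\|\Pi_x-\Pi_y\|\le\frac{2\|x-y\|}{\tau},\qquad
\vol(\M\cap B(x,r))\ge v_d\Big(\frac r2\Big)^d,
\end{equation}
where $v_d$ is the volume of the unit ball in $\R^d$. These facts follow from \cite[Propositions 6.1 and 6.3, Lemma 5.3]{NSW}.

Positive reach does not make a connected manifold a single cluster. In high dimension, a neck half as wide as the two parts it joins can have exponentially small mass. We exclude this by an isoperimetric condition.

\begin{defn}\label{def:nogap}
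A distribution $P$ on $\M$ has \emph{no gap at scale $R$} if for all smooth $u$ with $Pu^2=1$,
\[
\int u^2\log u^2\,dP\le \frac{2R^2}{d}\int\|\nabla u\|^2\,dP .
\]
\end{defn}

This is the log-Sobolev inequality of the $d$-dimensional sphere of radius $R$. By Herbst's argument \cite[Section 5.4]{BGL}, every $1$-Lipschitz function $\phi:\R^D\to\R$ then satisfies
\begin{equation}\label{eq:conc}
P(|\phi-P\phi|>t)\le 2\exp\Big(-\frac{d\,t^2}{2R^2}\Big),\qquad t>0 .
\end{equation}

\subsection{The test of no gap revisited}
AWC describes a clustering by binary weights $w_{ij}$. It sets $w_{ij}=0$ when it finds too few points in the overlap of two balls around the observations $i$ and $j$. We keep the weights and change the test. By \eqref{eq:conc}, a Lipschitz function is nearly constant on each cluster. Hence a Lipschitz function that takes very different values at two observations shows that there is a gap between them, provided that it was chosen independently of both.

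The difficulty is to find such functions. Every labeling of a sparse sample can be interpolated by a Lipschitz function, so we cannot search over all of them. Our main technical result is that the distribution of a cluster has a short description: up to a small Wasserstein error it is the law of a polynomial of bounded degree in $O(d)$ Gaussian variables. This reduces the search to a family whose logarithmic size is polynomial in $d$. Algorithm~\ref{alg} selects from this family the functions that report the largest number of gaps. Its input includes a \emph{dictionary}, by which we mean a random vector $\psi\in\R^N$ with known law and $\E\psi\psi^\top=I$.

\begin{algorithm}
\caption{Computation of the weight $\widehat w_{ij}$}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{input}: data $Y_1,\dots,Y_n\in\R^D$, a dictionary $\psi\in\R^N$, parameters $R,\Delta,\omega,\alpha$
\STATE put $\eps=\Delta/400$, $J=\lceil\omega^{-2}\rceil$, $m=\lceil4NR^2/\eps^2\rceil$, $t=\lceil\log_2(6/\omega\alpha)\rceil$, $n_0=\lceil 8mt/\omega\rceil$
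\STATE set $Y_i,Y_j$ aside; let $V$ be the span of the first $n_0$ other observations; arrange the remaining ones in $n_1$ disjoint pairs
\STATE take a minimal $\eps$-net, in Frobenius norm, of the linear maps $A:\R^N\to V$ with $\|A\|_F\le2R$; let $\mathcal Q$ be the set of laws of $A\psi$ for $A$ in this net
\STATE for all $Q,Q'\in\mathcal Q$ choose a $1$-Lipschitz $\phi$ on $V$ with $Q\phi-Q'\phi=W_1(Q,Q')$, and extend it to $\R^D$ by orthogonal projection; let $\Phi$ be the set of these functions
\STATE for $\F\in\Phi^J$ put $\rho_\F(y,y')=\max_{\phi\in\F}|\phi(y)-\phi(y')|$; let $\widehat\F$ maximize the number of pairs from line 3 with $\rho_\F>\Delta/2$
\STATE \textbf{output}: $\widehat w_{ij}=\mathbf 1\big(\rho_{\widehat\F}(Y_i,Y_j)\le\Delta/5\big)$
\end{algorithmic}
\end{algorithm}

The closest earlier results with a polynomial sample size concern mixtures of distributions that satisfy a Poincar\'e inequality \cite{KSS,LiuLi}. They come with efficient algorithms, but require separated \emph{means}. Our clusters may all have the same mean. Polynomial images of a Gaussian were studied as a parametric model in \cite{CLLZ}, and smooth images of a latent variable of fixed dimension in \cite{SBD}. To our knowledge, no sample size that is subexponential in $d$ was known for clustering general manifolds.

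Several ideas in the proofs are borrowed. The passage from noise stability to low-degree Hermite approximation is standard in learning theory \cite{KOS} and was used for Gaussian mixtures in \cite{GKL}. The representation of a measure as a regular function of Brownian motion appears in \cite{MS}. We also use random projections of manifolds \cite{BW}, a projected Euler scheme as for reflected diffusions \cite{Slominski}, and the pairwise test functions of minimum distance estimation \cite{Yatracos}. Local pseudorandom generators were used to prove hardness results for generative models in \cite{CLLM}.

Section~\ref{sec:results} contains the results. We state the compression bounds in Subsection~\ref{sub:compression} and the guarantees for clustering in Subsection~\ref{sub:clustering}. Statistical and computational lower bounds follow in Subsections~\ref{sub:opt} and~\ref{sub:comp}. Section~\ref{sec:examples} gives examples, and all proofs are in Section~\ref{sec:proofs}.

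\section{Theoretical results}\label{sec:results}

\subsection{Compression of a cluster}\label{sub:compression}
We consider two classes of clusters. The first is defined by the geometry of the support.

\begin{description}\item[Assumptions A($d,R,\tau$):]\end{description}
\begin{itemize}
\item $\M\subset B(0,R)\subset\R^D$ is a smooth, compact, connected submanifold without boundary of dimension $d\ge2$.
\item Its geodesic diameter is at most $R$ and its reach is at least $\tau$, where $0<\tau\le R$.
\item $P$ has a smooth positive density $f$ on $\M$. The tangent field $b=\nabla\log f$ satisfies $\|b(x)\|\le d/\tau$ and $\|b(x)-b(y)\|\le d\|x-y\|/\tau^2$.
\item $P$ has no gap at scale $R$.
\end{itemize}

No derivative of $\M$ beyond the second is controlled. The density may be constant, or it may vary by a factor exponential in $d$. The second class is the form of the manifold hypothesis that is used for generative models.

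\begin{description}\item[Assumptions B($d,R$):]\end{description}
\begin{itemize}
\item The latent distribution $\mu$ is either uniform on the unit sphere $\Sph^d$ or equal to $\mathcal N(0,I_d/d)$. It is known which of the two is used.
\item $P$ is the image of $\mu$ under an unknown $R$-Lipschitz map $g$ with values in $B(0,R)\subset\R^D$.
\end{itemize}

Both latent distributions satisfy the inequality of Definition~\ref{def:nogap} with $R=1$, so \eqref{eq:conc} holds in both classes.

\begin{defn}
Given a dictionary $\psi\in\R^N$, we call $P$ \emph{$(\psi,\eps)$-compressible} if $W_2(P,\law(A\psi))\le\eps$ for some matrix $A\in\R^{D\times N}$.
\end{defn}

\begin{prop}\label{prop:gen}
Suppose B($d,R$) and let $\ell=\lceil R^2/\eps^2\rceil$. Let $\psi$ be an orthonormal basis in $L^2(\mu)$ of the polynomials of degree at most $\ell$, so that $N\le\binom{d+1+\ell}{\ell}$. Then $P$ is $(\psi,\eps)$-compressible.
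\end{prop}

This is a short spectral computation. The next statement is the core of the paper. It assumes no parametrization, and a single dictionary serves all manifolds of the class, whatever their topology and ambient dimension.

\begin{prop}\label{prop:mfd}
Suppose A($d,R,\tau$). For $0<\eps\le R$ put
\[
\ell=\Big\lceil\Big(\frac{CR^2}{\tau\eps}\Big)^{CR^2/\tau^2}\Big\rceil .
\]
Let $\psi$ consist of the normalized Hermite polynomials of degree at most $\ell$ in $d\ell^3$ independent standard Gaussian variables, so that $N\le(d\ell^3+1)^\ell$. Then $P$ is $(\psi,\eps)$-compressible.
\end{prop}

\subsection{Propagation and separation}\label{sub:clustering}

\begin{description}\item[Assumptions C($R,\Delta,\omega$):]\end{description}
\begin{itemize}
\item The triples $(z_i,X_i,\xi_i)$, $i\le n$, are i.i.d. The label $z_i$ takes an unknown number $k$ of values, each with probability at least $\omega$.
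\item Given $z_i=s$, the point $X_i$ has a law $P_s$ supported in $B(0,R)$.
\item $0<\Delta\le2R$, and $W_1(P_s,P_{s'})\ge\Delta$ whenever $s\ne s'$.
\item We observe $Y_i=X_i+\xi_i$, where $\|\xi_i\|\le\Delta/400$. The noise may depend on $(z_i,X_i)$.
\end{itemize}

The separation condition holds if the supports are $\Delta$ apart. It also allows them to intersect or to coincide. The noise model is that of \cite{BS}, with a bound that does not shrink as $d$ grows. The target is the matrix of weights $w_{ij}=\mathbf 1(z_i=z_j)$. For an error level $\alpha\in(0,1)$ we assume
\begin{equation}\label{eq:dim}
d\ \ge\ C\,\frac{R^2}{\Delta^2}\,\log\frac2{\omega\alpha}.
\end{equation}
A condition of this order in $\alpha$ is needed even if the clusters are known. This is seen from two Gaussians on a line with standard deviation $R/\sqrt d$.

\begin{prop}\label{prop:alg}
Suppose C($R,\Delta,\omega$) and \eqref{eq:dim}. Let every $P_s$ satisfy \eqref{eq:conc} and be $(\psi,\Delta/400)$-compressible. If
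\begin{equation}\label{eq:n}
n\ \ge\ CN^2\Big(\frac R\Delta\Big)^5\omega^{-7}\log\frac2{\omega\alpha},
\end{equation}
then Algorithm~\ref{alg} satisfies $\Prob(\widehat w_{ij}\ne w_{ij})\le\alpha$ for all $i\ne j$.
\end{prop}

\begin{thm}\label{thm:mfd}
Manifolds without gaps can be clustered with a sample size that is polynomial in the intrinsic dimension and independent of the ambient dimension. Formally, suppose C($R,\Delta,\omega$) and \eqref{eq:dim}, and let each $P_s$ satisfy A($d,R,\tau$) with its own manifold. If
\[
n\ \ge\ d^{L}\,\omega^{-7}\log\frac2{\omega\alpha},\qquad L=\Big(\frac{CR^2}{\tau\Delta}\Big)^{CR^2/\tau^2},
\]
then Algorithm~\ref{alg} with the dictionary of Proposition~\ref{prop:mfd} satisfies $\Prob(\widehat w_{ij}\ne w_{ij})\le\alpha$ for all $i\ne j$.
\end{thm}

\begin{thm}\label{thm:gen}
For Lipschitz images the exponent is quadratic in $R/\Delta$. Formally, suppose C($R,\Delta,\omega$) and \eqref{eq:dim}, and let each $P_s$ satisfy B($d,R$). If
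\[
n\ \ge\ \Big(\frac{d\Delta^2}{R^2}\Big)^{CR^2/\Delta^2}\omega^{-7}\log\frac2{\omega\alpha},
\]
then Algorithm~\ref{alg} with the dictionary of Proposition~\ref{prop:gen} satisfies $\Prob(\widehat w_{ij}\ne w_{ij})\le\alpha$ for all $i\ne j$.
\end{thm}

The theorems apply to all pairs, not only to nearby ones. They therefore give the global partition.

\begin{cor}\label{cor:exact}
Fix $R$, $\tau$, $\Delta$ and $\omega$. Suppose C($R,\Delta,\omega$), and let each $P_s$ satisfy A($d,R,\tau$). Let $d$ be large enough and $d^{L+1}\le n\le\exp(cd\Delta^2/R^2)$. For $\alpha=n^{-3}$, with probability at least $1-1/n$, the matrix $(\widehat w_{ij})$ is the adjacency matrix of the true partition.
\end{cor}

The distribution of a cluster can be estimated with the same sample size.

\begin{cor}\label{cor:wass}
Suppose C($R,\Delta,1$), so that there is one cluster $P_1$, and let $P_1$ satisfy A($d,R,\tau$). If $n\ge d^L\log(2/\alpha)$, there is an estimator $\widehat Q$ such that $W_1(\widehat Q,P_1)\le\Delta$ with probability at least $1-\alpha$. Condition \eqref{eq:dim} is not needed.
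\end{cor}

\begin{rmk}
There is no conflict with minimax rates such as those of \cite{Divol}, which fix $d$ and let the accuracy tend to zero. Lower bounds for such rates place independent bumps on the balls of a packing. For large $d$, almost all the volume of a ball lies next to its boundary, where a smooth bump is small. At a fixed accuracy, exponentially many independent bumps therefore go unnoticed in $W_1$.
\end{rmk}

\subsection{Optimality}\label{sub:opt}

\begin{thm}\label{thm:lower}
The exponent must grow as the separation shrinks, even for two disjoint manifolds observed without noise. Formally, let $0\le\tau\le cR$ and $D\ge Cd\log d$, and put
\[
\ell=\Big\lfloor\frac{cR^2}{\Delta\max\{\Delta,\tau\}}\Big\rfloor .
\]
Suppose $C\le\ell\le d/C$ and $2\le n\le(d/\ell)^{\ell/8}$. For every estimator $\widehat w_{12}$ there is a mixture of two clusters with equal proportions and $\xi_i=0$ such that $\Prob(\widehat w_{12}\ne w_{12})\ge0.48$. The two supports are at least $\Delta$ apart. Both clusters satisfy B($d,R$) with the latent sphere and, if $\tau>0$, also A($d,R,\tau$).
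\end{thm}

Let $n^*$ be the smallest sample size for which the error level $\alpha=1/10$ can be guaranteed in every ambient dimension, under C($R,\Delta,1/2$) and B($d,R$) with the latent sphere. Theorem~\ref{thm:gen}, together with Theorem~\ref{thm:lower} for $\tau=0$, gives the following.

\begin{cor}\label{cor:law}
Uniformly over $C\le R/\Delta\le\sqrt d/C$,
\[
\log n^*\ \asymp\ \frac{R^2}{\Delta^2}\,\log\frac{d\Delta^2}{R^2}.
\]
\end{cor}

The sample size thus passes from polynomial to exponential in $d$ as $\Delta$ decreases from order $R$ to order $R/\sqrt d$. For manifolds with a fixed ratio $R/\tau\ge C$, Theorems~\ref{thm:mfd} and~\ref{thm:lower} place the optimal exponent of $d$ between two positive powers of $R/\Delta$. We do not determine the exact power.

\subsection{Computational cost}\label{sub:comp}
Algorithm~\ref{alg} is an exhaustive search, and its constants are far too large for practical use. The next result shows that a large running time cannot be avoided in general. Call a map $\Gamma:\{\pm1\}^d\to\{\pm1\}^{4d}$ \emph{$K$-local} if each output depends on at most $K$ inputs and each input affects at most $K$ outputs.

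\begin{thm}\label{thm:hard}
An efficient clustering method for Lipschitz images would break every local pseudorandom generator. Formally, let $\Gamma$ be $K$-local and $R=100K^2$. There is a noiseless mixture in $\R^{4d}$ that satisfies C($R,1/2,1/2$), whose two clusters satisfy B($d,R$) with the Gaussian latent variable, and which has the following property. Suppose a Boolean circuit of size $S$ reads $n\le S$ observations, rounded to any fixed precision, and computes $w_{12}$ with probability at least $0.6$. Then a circuit of size $O(S)$ distinguishes $\Gamma(x)$, for uniform $x$, from a uniform string with advantage at least $1/(10S)$.
\end{thm}

Pseudorandom generators with constant $K$ are conjectured to exist. The standard candidate is Goldreich's function on a bounded-degree expander \cite{Goldreich,Applebaum}. Under this conjecture, there is a fixed ratio $R/\Delta$ at which polynomially many observations suffice but polynomial time does not. If the generator is exponentially secure, then exponential time is needed. For this class, the curse of intrinsic dimension is then computational and not statistical. We leave open whether the same hardness holds under Assumptions A.

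\section{Examples}\label{sec:examples}

\subsection{Curved manifolds and density modes}
Let $\M\subset B(0,R)$ have reach at least $\tau$ and Ricci curvature at least $\pi^2d/R^2$. By the theorems of Myers and Bakry--\'Emery \cite{BGL}, the uniform distribution on $\M$ satisfies A($d,R,\tau$). With bounded $R/\tau$, this covers spheres, products of two spheres of equal dimension, and real projective spaces in their standard embedding.

The clusters may also be modes of a density on a single manifold, which is the setting of \cite{BS}. On $\Sph^d$ take $f_s\propto\exp(d\,h_s)$, where $h_s$ is any smooth function whose gradient and Hessian have norm at most $1/4$. The Bakry--\'Emery curvature is at least $d/4$, so A($d,\pi,1$) holds.

Finally, consider a density $e^{-U}$ on a convex subset of $B(0,R)\subset\R^d$ with $\nabla^2U\ge(d/R^2)I$. It satisfies B($d,R$) by Caffarelli's contraction theorem \cite{Caffarelli}.

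\subsection{Twisted sheets}
The clusters in the proof of Theorem~\ref{thm:lower} are
\[
\M_\pm=\{(u,\pm aF(u)):u\in\Sph^d\},
\]
where $F$ is a random homogeneous polynomial map of degree $\ell$ with $1/2\le\|F\|\le2$. Fix an odd $\ell$ and put $a=1/\ell$. Both clusters have mean zero, and every point of one sheet is within $4/\ell$ of the other. For $n\le e^{d/20}$, all distances between observations exceed $1$ with probability tending to one, because independent uniform points of $\Sph^d$ satisfy $\Prob(\langle U,U'\rangle\ge1/2)\le e^{-d/8}$. So the means carry no information, and a ball of radius $1$ around an observation contains no other one. Corollary~\ref{cor:exact} nevertheless recovers both sheets from polynomially many observations.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:gen}]
Expand $g=\sum_jg_j$ in spherical harmonics or Hermite polynomials of degree $j$. The corresponding eigenvalue of the Dirichlet form of $\mu$ is $j(j+d-1)$ or $jd$, and so at least $jd$. The derivative of $g$ has rank at most $d$ and norm at most $R$. Hence
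\[
d\sum_j j\int\|g_j\|^2d\mu\le\int\|\nabla g\|_F^2\,d\mu\le dR^2 .
\]
It follows that $\sum_{j>\ell}\int\|g_j\|^2d\mu\le R^2/\ell\le\eps^2$. The truncation $\sum_{j\le\ell}g_j$ has the form $A\psi$.
\end{proof}

For Proposition~\ref{prop:mfd} we write $P$ approximately as the law of a diffusion at a bounded time, and show that this diffusion is stable under perturbations of the driving noise. We use the following consequence of the matrix deviation inequality and Dudley's bound \cite[Theorems 9.1.1 and 8.1.3]{Vershynin}.

\begin{lem}\label{lem:JL}
Let $h\ge1$. Let $\mathcal T$ be a subset of a centered Euclidean ball of radius $2$ which, for every $r\in(0,1]$, can be covered by $(e/r)^h$ balls of radius $r$. If $G$ has $p$ rows and independent $\mathcal N(0,1/p)$ entries, then
\[
\E\sup_{v\in\mathcal T}\big|\|Gv\|-\|v\|\big|\le C\sqrt{h/p}.
\]
\end{lem}

In the next three lemmas we assume A($d,R,1$), so $R\ge1$. The first one allows us to drive the diffusion by $O(d)$ Brownian motions instead of $D$.

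\begin{lem}\label{lem:frame}
Let $0<\delta\le1/2$ and $p=\lceil CdR/\delta^2\rceil$. There is a smooth map $\Sigma:\M\to\R^{D\times p}$ such that
\[
\Sigma(x)\Sigma(x)^\top=\frac2d\,\Pi_x,\qquad \|\Sigma(x)-\Sigma(y)\|_F\le C(\|x-y\|+\delta).
\]
\end{lem}

\begin{proof}
The sectional curvatures are at least $-2$, so Bishop's volume comparison gives $\vol(\M)\le v_dR^de^{\sqrt2dR}$. With the last inequality in \eqref{eq:reachfacts}, $\M$ can be covered by $r^{-d}e^{CdR}$ balls of radius $r\le1$ with centers in $\M$. Let $\mathcal T$ be the set of all tangent vectors of $\M$ of norm at most $1$. Combine a net of $\M$ with nets of the unit balls of its tangent spaces, and use the second inequality in \eqref{eq:reachfacts}. This shows that $\mathcal T-\mathcal T$ satisfies the hypothesis of Lemma~\ref{lem:JL} with $h=CdR$. So there is a $p\times D$ matrix $G$ with $|\|Gv\|-\|v\||\le\delta$ on $\mathcal T-\mathcal T$, a set that contains $\mathcal T$.

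The $d$ nonzero singular values of $G\Pi_x$ lie in $[1-\delta,1+\delta]$. Its polar factor $O_x$ is therefore smooth in $x$ and satisfies $O_x^\top O_x=\Pi_x$ and $\|O_x-G\Pi_x\|\le\delta$. For a unit vector $v$ we have $(\Pi_x-\Pi_y)v\in\mathcal T-\mathcal T$, and hence $\|G(\Pi_x-\Pi_y)\|\le2\|x-y\|+\delta$. Thus $\|O_x-O_y\|\le2\|x-y\|+3\delta$. This difference has rank at most $2d$, so $\Sigma(x)=\sqrt{2/d}\,O_x^\top$ has the required properties.
\end{proof}

Put $\nu=H/d$ and $\beta=b/d$. Both fields have norm at most $1$. The field $\nu$ is normal, and $\beta$ is tangent and $1$-Lipschitz. For a Brownian motion $\mathsf B$ in $\R^p$ and a fixed $x_0\in\M$, consider the It\^o equation
\begin{equation}\label{eq:sde}
dx_t=\Sigma(x_t)\,d\mathsf B_t+\big(\nu(x_t)+\beta(x_t)\big)\,dt .
\end{equation}
The normal part of the It\^o--Stratonovich correction equals $\nu$. So the Stratonovich form has smooth tangent coefficients, and there is a unique strong solution, which stays on $\M$. Since $\Delta_\M u=\tr(\Pi_x\nabla^2u)+\langle H,\nabla u\rangle$ for smooth $u$ on $\R^D$, its generator is $d^{-1}(\Delta_\M+b\cdot\nabla)$. It is reversible with respect to $P$.

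\begin{lem}\label{lem:mix}
For $T\ge1$ we have $W_2(\law(x_T),P)\le2R^2e^{-(T-1)/R^2}$.
\end{lem}

\begin{proof}
Let $p_u$ be the transition kernel of $\Delta_\M+b\cdot\nabla$, so that $x_t$ has law $p_{t/d}(x_0,\cdot)$. The Bakry--\'Emery tensor $\mathrm{Ric}-\nabla^2\log f$ is bounded below by $-K$ with $K=3d$. Under this bound, the log-Harnack inequality \cite{Wang} states that
\[
\KL\big(p_u(x,\cdot)\,\|\,p_u(y,\cdot)\big)\le\frac{K\,d_\M(x,y)^2}{2(1-e^{-2Ku})},
\]
where $d_\M$ is the geodesic distance. Take $u=1/d$ and average over $y\sim P$. By convexity, $\KL(\law(x_1)\|P)\le2dR^2$.

The log-Sobolev inequality of Definition~\ref{def:nogap} implies that relative entropy decays by the factor $e^{-2du/R^2}$ in time $u$ \cite[Theorem 5.2.1]{BGL}. It also implies $W_2^2(\cdot,P)\le(2R^2/d)\KL(\cdot\|P)$, by the theorem of Otto and Villani \cite[Theorem 9.6.1]{BGL}. These bounds together give the claim.
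\end{proof}

We discretize \eqref{eq:sde} with $q$ steps of length $\eta=T/q\le1$. Put $\hat x_0=x_0$ and
\[
v_j=\Sigma(\hat x_j)\big(\mathsf B_{(j+1)\eta}-\mathsf B_{j\eta}\big)+\eta\beta(\hat x_j),
\]
and let $\hat x_{j+1}$ be a measurably chosen point of $\M$ nearest to $\hat x_j+v_j$. We have no bound on the derivative of $\nu$. The next proof uses \eqref{eq:federer} in its place.

\begin{lem}\label{lem:stable}
Let $\theta\in[0,1]$ and $\mathsf B'=\theta\mathsf B+\sqrt{1-\theta^2}\,\widetilde{\mathsf B}$, where $\widetilde{\mathsf B}$ is an independent copy of $\mathsf B$. If $x_t$ is driven by $\mathsf B'$ and $\hat x_j$ by $\mathsf B$, then
\[
\E\|x_T-\hat x_q\|^2\le Ce^{CT}\big(\eta+\delta^2+1-\theta\big).
\]
\end{lem}

\begin{proof}
Fix $j$. Write $x=x_{j\eta}$, $x^+=x_{(j+1)\eta}$, $e_j=x-\hat x_j$, and let all time integrals run over $[j\eta,(j+1)\eta]$.

The vector $v_j$ is tangent at $\hat x_j$. Hence $\hat x_{j+1}=\hat x_j+v_j+\hat n$, where $\hat n$ is normal at $\hat x_{j+1}$ and $\|\hat n\|\le\min\{\|v_j\|,\|v_j\|^2\}$ by \eqref{eq:reachfacts}. Similarly $x^+=x+u+n$, where
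\[
n=(I-\Pi_{x^+})\int\nu(x_t)\,dt,\qquad
u=\int\Sigma(x_t)\,d\mathsf B'_t+\int\beta(x_t)\,dt+\int(\Pi_{x^+}-\Pi_{x_t})\nu(x_t)\,dt .
\]
Here we used $\Pi_{x_t}\nu(x_t)=0$. The vector $n$ is normal at $x^+$ and $\|n\|\le\eta$.

With $a=e_j+u-v_j$ we have $e_{j+1}=a+n-\hat n$. Take the inner product with $e_{j+1}$ and apply \eqref{eq:federer} to both normal vectors:
\[
\|e_{j+1}\|^2\le\tfrac12\|e_{j+1}\|^2+\tfrac12\|a\|^2+\tfrac12\big(\|n\|+\|\hat n\|\big)\|e_{j+1}\|^2 .
\]
Therefore
\begin{equation}\label{eq:onestep}
\|e_{j+1}\|^2\le\|a\|^2+\big(\eta+\|v_j\|^2\big)\|e_{j+1}\|^2 .
\end{equation}

We have $\|\Sigma\|_F^2=2$, and the drift has norm at most $2$. So, conditionally on the past at time $j\eta$, the vector $v_j$ and every increment of $x_t$ within the step have fourth moment at most $C\eta^2$. The constant is independent of the dimensions by the Burkholder--Davis--Gundy inequality in Hilbert space. Since $\|e_{j+1}\|\le\|e_j\|+\|x^+-x\|+2\|v_j\|$, we get
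\[
\E\big(\eta+\|v_j\|^2\big)\|e_{j+1}\|^2\le C\eta\,\E\|e_j\|^2+C\eta^2 .
\]

Next write $u-v_j=\mathsf m+\mathsf r$, where
\begin{align*}
\mathsf m&=\int\big(\theta\Sigma(x_t)-\Sigma(\hat x_j)\big)\,d\mathsf B_t+\sqrt{1-\theta^2}\int\Sigma(x_t)\,d\widetilde{\mathsf B}_t,\\
\mathsf r&=\int\big(\beta(x_t)-\beta(\hat x_j)\big)\,dt+\int(\Pi_{x^+}-\Pi_{x_t})\nu(x_t)\,dt .
\end{align*}
Put $\zeta=\eta+\delta^2+1-\theta$. It\^o's isometry and Lemma~\ref{lem:frame} give $\E\|\mathsf m\|^2\le C\eta(\E\|e_j\|^2+\zeta)$. The Lipschitz bounds for $\beta$ and $\Pi$ give $\E\|\mathsf r\|^2\le C\eta^2(\E\|e_j\|^2+\eta)$. Moreover $\E\langle e_j,\mathsf m\rangle=0$. Consequently,
\[
\E\|a\|^2\le(1+\eta)\,\E\|e_j+\mathsf m\|^2+(1+\eta^{-1})\,\E\|\mathsf r\|^2\le(1+C\eta)\,\E\|e_j\|^2+C\eta\zeta .
\]
Inserting both estimates in \eqref{eq:onestep} yields $\E\|e_{j+1}\|^2\le(1+C\eta)\E\|e_j\|^2+C\eta\zeta$. As $e_0=0$, the claim follows by iteration.
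\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mfd}]
By scaling we may assume $\tau=1$. Choose
\[
T=1+R^2\log\frac{4R^2}\eps,\qquad q=\lceil T\ell\rceil,\qquad \delta=\ell^{-1/2},\qquad\theta=1-\frac1\ell .
\]
Lemma~\ref{lem:mix} gives $W_2(\law(x_T),P)\le\eps/2$. The endpoint of the scheme is a bounded function $\hat x_q=g(Z)$ of the vector $Z\in\R^{pq}$ of normalized increments of $\mathsf B$. If the constant in the definition of $\ell$ is large enough, then $pq\le CTR\,d\ell^2\le d\ell^3$.

Let $Z'$ be the corresponding vector for $\mathsf B'$, and let $x_T$ be driven by $\mathsf B'$. By Lemma~\ref{lem:stable}, $\E\|x_T-g(Z)\|^2\le Ce^{CT}/\ell$. The same lemma with correlation $1$ gives $\E\|x_T-g(Z')\|^2\le Ce^{CT}/\ell$. The standard Gaussian vectors $Z$ and $Z'$ have correlation $\theta$. For the Hermite expansion $g=\sum_jg_j$ we conclude
\[
\sum_{j>\ell}\E\|g_j(Z)\|^2\le2\sum_j(1-\theta^j)\,\E\|g_j(Z)\|^2=\E\|g(Z)-g(Z')\|^2\le\frac{Ce^{CT}}\ell,
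\]
where we used $\theta^j\le e^{-1}$ for $j>\ell$. Hence $\E\|x_T-\sum_{j\le\ell}g_j(Z)\|^2\le Ce^{CT}/\ell$. Since $e^{CT}=e^C(4R^2/\eps)^{CR^2}$, the right side is at most $\eps^2/4$ for our choice of $\ell$. The truncated expansion has the form $A\psi$, and the triangle inequality for $W_2$ completes the proof.
\end{proof}

We turn to Algorithm~\ref{alg}. The following lemma removes the ambient dimension from the search.

\begin{lem}\label{lem:span}
Let $Y_0,\dots,Y_m$ be i.i.d.\ with $\|Y_0\|\le2R$, and let $U$ be a linear subspace of dimension at most $N$. Then
\[
\E\dist\big(Y_0,\operatorname{span}(Y_1,\dots,Y_m)\big)^2\le4\,\E\dist(Y_0,U)^2+\frac{8NR^2}{m+1}.
\]
\end{lem}

\begin{proof}
Decompose $Y_i=u_i+r_i$ with $u_i\in U$ and $r_i\perp U$. Let $E$ be the orthogonal projection of $\R^{m+1}$ onto $\{a:\sum_ia_iu_i=0\}$. Since $\tr(I-E)\le N$, at most $2N$ indices have $E_{ii}<1/2$. For these, the distance from $Y_i$ to the span of the other points is at most $2R$. For the remaining indices it is at most $2\|\sum_jE_{ij}r_j\|$, because $\sum_jE_{ij}Y_j=\sum_jE_{ij}r_j$. Finally, $\sum_i\|\sum_jE_{ij}r_j\|^2\le\sum_j\|r_j\|^2$. Sum the squared distances over $i$, take expectations and use exchangeability.
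\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alg}]
\emph{Step 1: $\mathcal Q$ approximates all clusters.}
Let $P_s'$ be the law of $Y_1$ given $z_1=s$, and let $A_s$ be a matrix that compresses $P_s$. Then $\|A_s\|_F=(\E\|A_s\psi\|^2)^{1/2}\le2R$ and $W_2(P_s',\law(A_s\psi))\le2\eps$.

Apply Lemma~\ref{lem:span} to $P_s'$, with $U$ the range of $A_s$. The resulting bound is at most $16\eps^2+2\eps^2$. By Markov's inequality, with probability at least $1/2$, the span of $m$ observations from $P_s'$ is at mean distance at most $6\eps$ from a further independent one. By Chernoff's bound, the first $n_0$ observations contain $t$ groups of $m$ points with label $s$, except with probability $2^{-t}$. Hence, with probability at least $1-2k2^{-t}\ge1-\alpha/3$,
\[
\int\dist(y,V)\,dP_s'(y)\le6\eps\qquad\text{for all }s .
\]
On this event let $\Pi_V$ be the projection onto $V$, and let $Q_s\in\mathcal Q$ come from a net point within $\eps$ of $\Pi_VA_s$. Passing from $P_s$ to $P_s'$, to its projection, to $\law(\Pi_VA_s\psi)$ and to $Q_s$, we obtain
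\begin{equation}\label{eq:approx}
W_1(P_s,Q_s)\le\eps+6\eps+2\eps+\eps=10\eps .
\end{equation}
The net lies in a space of dimension at most $n_0N$, so
\begin{equation}\label{eq:size}
\log|\Phi|\le2n_0N\log\Big(1+\frac{4R}\eps\Big)\le CN^2\Big(\frac R\Delta\Big)^3\omega^{-1}\log\frac2{\omega\alpha}.
\end{equation}
From now on we condition on $V$ and assume \eqref{eq:approx}.

\emph{Step 2: a fixed tuple.}
For $\F\in\Phi^J$ and labels $s,s'$ put $\rho_\F(s,s')=\max_{\phi\in\F}|P_s\phi-P_{s'}\phi|$. If $s\ne s'$, the function $\phi\in\Phi$ chosen for $Q_s,Q_{s'}$ satisfies
\[
P_s\phi-P_{s'}\phi\ge W_1(Q_s,Q_{s'})-20\eps\ge\Delta-40\eps=0.9\Delta .
\]
There are at most $J$ pairs of labels. So some tuple $\F^*$ has $\rho_{\F^*}(s,s')\ge0.9\Delta$ for all $s\ne s'$.

Let $Y,Y'$ be independent observations with labels $z,z'$. By \eqref{eq:conc} and the bound on the noise, each $\phi\in\Phi$ satisfies
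\[
\Prob\big(|\phi(Y)-P_z\phi|>\Delta/20\big)\le p_0:=2\exp\Big(-\frac{d\Delta^2}{1000R^2}\Big).
\]
Condition \eqref{eq:dim} ensures $2Jp_0\le\omega^2\alpha/4$. Thus for every fixed $\F$,
\begin{equation}\label{eq:regular}
\Prob\big(|\rho_\F(Y,Y')-\rho_\F(z,z')|>0.1\Delta\big)\le\omega^2\alpha/4 .
\end{equation}

\emph{Step 3: selection.}
Put $r(\F)=\Prob(\rho_\F(Y,Y')>\Delta/2)$ and $r_0=\Prob(z\ne z')$. By \eqref{eq:regular}, $r(\F^*)\ge r_0-\omega^2/4$. Call $\F$ \emph{bad} if $\rho_\F(s,s')\le0.4\Delta$ for some $s\ne s'$. Since $\rho_\F(s,s)=0$, inequality \eqref{eq:regular} gives $r(\F)\le r_0-2\omega^2+\omega^2/4$ for every bad $\F$.

By Hoeffding's inequality, the frequencies over the $n_1$ pairs are within $\omega^2/2$ of $r(\F)$ for all $\F$, except with probability $2|\Phi|^J\exp(-n_1\omega^4/2)$. This is at most $\alpha/3$ by \eqref{eq:n} and \eqref{eq:size}. Outside this event, $\widehat\F$ is not bad.

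The tuple $\widehat\F$ is independent of the observations $i$ and $j$, so \eqref{eq:regular} applies to them. Except with probability $\alpha/4$, we get $\rho_{\widehat\F}(Y_i,Y_j)\le0.1\Delta$ if $z_i=z_j$, and $\rho_{\widehat\F}(Y_i,Y_j)>0.3\Delta$ otherwise. The three exceptional probabilities add up to less than $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:mfd} and \ref{thm:gen} and of Corollary \ref{cor:exact}]
Apply Proposition~\ref{prop:alg} with $\eps=\Delta/400$. Under A($d,R,\tau$), Proposition~\ref{prop:mfd} gives $N\le(d\ell^3+1)^\ell\le d^{\ell^2}$, as $d\ge2$ and $\ell$ is large. So $CN^2(R/\Delta)^5\le d^L$ if the constant in $L$ is large enough.

Under B($d,R$), Proposition~\ref{prop:gen} gives $N\le(e(d+1+\ell)/\ell)^\ell$ with $\ell\asymp R^2/\Delta^2$. Since $d\Delta^2/R^2\ge2$ by \eqref{eq:dim}, we get $CN^2(R/\Delta)^5\le(d\Delta^2/R^2)^{CR^2/\Delta^2}$.

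In the setting of Corollary~\ref{cor:exact}, the conditions of Theorem~\ref{thm:mfd} hold with $\alpha=n^{-3}$. A union bound over the pairs proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wass}]
Run lines 2--5 of Algorithm~\ref{alg} with $\omega=1$, and let $\widehat P$ be the empirical measure of the $2n_1$ paired observations. Step~1 above does not use \eqref{eq:dim}, so \eqref{eq:approx} and \eqref{eq:size} remain available. Each $\phi\in\Phi$ varies by at most $4R$ on $B(0,2R)$. By Hoeffding's inequality and \eqref{eq:n}, $\max_{\phi\in\Phi}|\widehat P\phi-P_1'\phi|\le\eps$ except with probability $\alpha/3$.

Let $\widehat Q\in\mathcal Q$ minimize $\max_{\phi\in\Phi}|Q\phi-\widehat P\phi|$. This criterion is at most $12\eps$ at $Q_1$, and hence at $\widehat Q$. The set $\Phi$ contains an optimal function for the pair $\widehat Q,Q_1$. So $W_1(\widehat Q,Q_1)\le24\eps$ and $W_1(\widehat Q,P_1)\le34\eps\le\Delta$.
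\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{Step 1: a random polynomial.}
Let $p=\lceil Cd\log\ell\rceil$, and let $G$ be a $p\times(d+1)^\ell$ matrix with independent $\mathcal N(0,1/p)$ entries. Put $F(u)=Gu^{\otimes\ell}$ for $u\in\Sph^d$. For $0<a\le\ell^{-1/2}$, let $P_\pm$ be the image of the uniform distribution under
\[
\Theta_\pm(u)=(u,\pm aF(u))\in\R^{d+1+p}\subset\R^D .
\]

For orthonormal $u,v$ and $0\le j\le3$, let $s_j(u,v)$ be the coefficient of $t^j$ in $(u+tv)^{\otimes\ell}$. It is a sum of $\binom\ell j$ orthonormal tensors and a $C\ell^4$-Lipschitz function of $(u,v)$. So Lemma~\ref{lem:JL} applies to the set of all $s_j/\|s_j\|$ with $h=Cd\log\ell$. With probability at least $0.99$,
\begin{equation}\label{eq:goodG}
\tfrac12\|s_j(u,v)\|\le\|Gs_j(u,v)\|\le2\|s_j(u,v)\|\qquad\text{for all }u,v,j .
\end{equation}

\emph{Step 2: geometry.}
Assume \eqref{eq:goodG}. Then $1/2\le\|F\|\le2$. Around a point $u$ use the chart $y\mapsto(u+y)/\sqrt{1+\|y\|^2}$ with $y\perp u$. In this chart $F=(1+\|y\|^2)^{-\ell/2}G(u+y)^{\otimes\ell}$. Expanding along $y=tv$ and polarizing, we find $\|D^jF\|\le C\ell^{j/2}$ at $y=0$ for $j\le3$.

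Put $\kappa=1+a\ell$. The maps $\Theta_\pm$ are $C$-Lipschitz, do not decrease distances, and have second derivatives at most $C\kappa$ along great circles. Their images are therefore embedded spheres of norm and geodesic diameter at most $C$. By \eqref{eq:federer}, their reach is at least $c/\kappa$. As Lipschitz images of the uniform distribution, $P_\pm$ have no gap at scale $C$.

The induced metric in the chart is $\mathsf g=\mathsf g_0+a^2DF^\top DF$, where $\mathsf g_0$ is the round metric. At $y=0$ we have $I\le\mathsf g\le CI$, $\|D\mathsf g\|\le C\kappa$ and $\|D^2\mathsf g\|\le C\kappa^2$. The density $f$ of $P_\pm$ is proportional to $(\det\mathsf g_0/\det\mathsf g)^{1/2}$. So the field $b=D\Theta_\pm\,\mathsf g^{-1}\nabla_y\log f$ has norm at most $Cd\kappa$ and is $Cd\kappa^2$-Lipschitz. We have shown that $P_\pm$ satisfy B($d,R_0$) and A($d,R_0,c_0/\kappa$) with universal constants $R_0,c_0$.

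Let $C_1$ be a universal Lipschitz constant for $aF$. If $\|u-u'\|\le a/(2C_1)$, then $\|aF(u)+aF(u')\|\ge a/2$. So the two supports are at least $c_1a$ apart for a universal $c_1>0$.

Now scale so that $R=R_0$ and take $a=\Delta/c_1$. If the constant $c$ in the theorem is small enough, then $a^2\ell\le1$ and $\kappa\tau\le c_0$. Hence the clusters have all the stated properties.

\emph{Step 3: the labels are hidden.}
Consider the experiment in which $G$ is random and $Y_i=(U_i,z_iaF(U_i))$, with uniform $U_i\in\Sph^d$ and $z_i\in\{\pm1\}$. Given all $U_i$ and $z_i$, the matrix with rows $\sqrt p\,z_iF(U_i)$ has $p$ independent $\mathcal N(0,K)$ columns, where $K_{ij}=z_iz_j\langle U_i,U_j\rangle^\ell$.

If $\|K-I\|_F\le1/2$, then $\KL(\mathcal N(0,K)\|\mathcal N(0,I))\le\|K-I\|_F^2/2$. By Pinsker's inequality, the matrix is then within total variation distance $\frac12\sqrt p\,\|K-I\|_F$ of a standard Gaussian matrix. If $\|K-I\|_F>1/2$, the same bound is trivial because $p\ge16$. Furthermore,
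\[
\E\|K-I\|_F^2\le n^2\prod_{j=0}^{\ell-1}\frac{2j+1}{d+1+2j}\le n^2\Big(\frac{2\ell}d\Big)^\ell .
\]
So the joint law of labels and data is within total variation distance $\frac12n\sqrt p\,(2\ell/d)^{\ell/2}$ of a law under which they are independent. For $n\le(d/\ell)^{\ell/8}$ and $\ell\le d/4$, this is at most $\sqrt p\,(\ell/d)^{\ell/8}$. For $C\le\ell\le d/C$ with $C$ large, it is at most $0.01$.

Every estimator of $w_{12}$ therefore errs with probability at least $0.49$ in this experiment. Since \eqref{eq:goodG} has probability at least $0.99$, some $G$ satisfying \eqref{eq:goodG} gives an error probability of at least $0.48$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
There are at most $4^d$ coordinatewise products of two values of $\Gamma$. A Hamming ball of radius $0.4d$ in $\{\pm1\}^{4d}$ has at most $2^{1.88d}$ elements. So some $\sigma^-\in\{\pm1\}^{4d}$ differs from each of these products in more than $0.4d$ coordinates. Let $\sigma^+=(1,\dots,1)$ and $\eta=1/(100K)$. Let $I_e$ be the set of inputs on which output $e$ depends. For $Z\in\R^d$ define
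\[
\lambda_e(Z)=\prod_{j\in I_e}\min\Big\{1,\frac{\sqrt d\,|Z_j|}\eta\Big\},\qquad
g_\pm(Z)_e=\frac{\sigma^\pm_e\,\lambda_e(Z)\,\Gamma(\sign Z)_e}{\sqrt d},
\]
and let $P_\pm$ be the law of $g_\pm(Z)$ for $Z\sim\mathcal N(0,I_d/d)$.

The maps $g_\pm$ have norm at most $2$. They are continuous, since $\lambda_e$ vanishes wherever a relevant sign changes. They are piecewise smooth, and their Jacobians have at most $K$ nonzero entries in each row and column, each of size at most $1/\eta$. So they are Lipschitz with constant $K/\eta=R$.

The expected number of outputs with $\lambda_e(Z)<1$ is at most $Kd\eta=d/100$. Under any coupling of two copies $Z,Z'$, both counts are at most $0.1d$ with probability at least $0.8$. On this event, $g_+(Z)$ and $g_-(Z')$ differ by $2/\sqrt d$ in at least $0.2d$ coordinates. Hence $W_1(P_+,P_-)\ge0.8\sqrt{0.8}>1/2$.

Take the mixture of $P_+$ and $P_-$ with equal proportions. For each observation, $\sign Z$ is uniform and independent of $(\lambda_e(Z))_e$. Replace the strings $\Gamma(\sign Z)$ by independent uniform strings, one observation at a time. After $n$ replacements the data are independent of the labels, and the given circuit succeeds with probability $1/2$. So one of the replacements lowers its success probability by at least $0.1/n$.

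By averaging, we can fix the labels, the magnitudes $\lambda_e$ and all other strings so that this difference is preserved. Each input bit of the circuit is then a constant or a function of one bit of the remaining string. Comparing the output with the fixed value of $w_{12}$ gives a distinguisher of size $O(S)$ with advantage at least $1/(10S)$.
\end{proof}

\end{document}
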